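\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,mathrsfs,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\un}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\ccB}{\mathscr B}
\newcommand{\ccR}{\mathscr R}
\newcommand{\ccG}{\mathscr G}
\newcommand{\bw}{\mathtt w}
\newcommand{\bl}{\mathtt b}
\newcommand{\rd}{\mathtt r}
\newcommand{\epp}{\varepsilon}
\newcommand{\noi}{\noindent}
\newcommand{\cqfd}{\hfill$\blacksquare$}

\title{\textsc{A short construction of the height process of continuous multiplicative graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

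\begin{document}
\maketitle

\begin{abstract}
Broutin, Duquesne and Wang defined the scaling limits of critical rank-one random graphs by embedding the Aldous--Limic process $Y$ in a L\'evy process, and by proving that the L\'evy height process restricts to a continuous height process for $Y$. We give a short proof of their theorem, under the same hypotheses and including the supercritical case. The embedding follows from two applications of optional stopping. A first moment bound shows that the restricted height process depends on $Y$ alone. Its continuity then follows because, given $Y$, the embedding has no fixed time of discontinuity. We also give a short proof of their representation of the finite graphs by a queue.
\end{abstract}

\section{Introduction}

\noi\textbf{Motivation and results.}
Aldous \cite{Al97} and Aldous \& Limic \cite{AlLi98} described the masses of the components of critical multiplicative random graphs by the excursions of the process
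\[
Y_t=-\alpha t-\tfrac12\kappa\beta t^2+\sqrt\beta B_t+\sum_{j\ge1}c_j\big(\un_{\{E_j\le t\}}-\kappa c_jt\big),
\]
where $B$ is a Brownian motion and the $E_j$ are independent exponential times. To describe distances in these graphs, one needs a \emph{height process} for $Y$. For a spectrally positive L\'evy process $X$, Le Gall \& Le Jan \cite{LGLJ98} constructed such a process $H$. It is the limit as $\epp\to0$ of $L^\epp(X)$, where for a c\`adl\`ag path $y$ we write
\begin{equation}\label{Ldef}
L^\epp_t(y)=\frac1\epp\int_0^t\un_{\{y_s-\inf_{[s,t]}y\,\le\,\epp\}}\,ds .
\end{equation}
Their theory does not apply directly to $Y$, which is not a L\'evy process.

Broutin, Duquesne \& Wang \cite{BDW1} overcame this by inserting ``red'' pieces of path into the ``blue'' path $Y$. They proved that the result is a L\'evy process $X$, and that $Y=X\circ\theta$ for the time change $\theta$ that jumps over the red pieces. Their main theorem states that $H\circ\theta$ is continuous and is a functional of the blue data. This process codes the continuous multiplicative graphs, which are shown in \cite{BDW2} to be the limits of the finite ones.

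We reprove these statements (Theorems \ref{thmX} and \ref{thmH} below) in three steps.
\begin{enumerate}
\item The blue clock is a stopping time when the whole red path is known, and conversely. Optional stopping, applied once in each colour, shows that $X$ is a L\'evy process.
\item A red time contributes to $L^\epp(X)$ at a blue time only if $X$ is then within $\epp$ of the base of its red piece. By the Markov property this contribution vanishes in mean. So $L^\epp(Y)\to H\circ\theta$ almost everywhere along a subsequence, and $H\circ\theta$ depends only on $Y$.
\item Given $Y$, the function $H\circ\theta$ is therefore deterministic. It can only jump when $\theta$ does, and $\theta$ has no fixed jump time. Hence it is continuous. The same argument extends it beyond the explosion time of $\theta$ in the supercritical case.
\end{enumerate}
About $H$ we use only the two properties that define it in the statement of the theorem: it is continuous, and it is the limit in probability of $L^\epp(X)$ at fixed times. No result of \cite{BDW1,BDW2} is used.

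The finite counterpart of the construction is the representation of a multiplicative graph by a queue (Theorem \ref{thmG}). It is logically independent of the rest, and we derive it from the product rule for derivatives.

\medskip
\noi\textbf{Background and related work.}

\smallskip
\noi$\bullet$ \textit{The original proof.}
The construction and the three theorems are due to \cite{BDW1}, and we know of no other proof in this generality. There, the law of $X$ is found by following semimartingale characteristics through three time changes. The continuity of $H\circ\theta$ rests on a comparison of heights at the two ends of an excursion. This comparison and the measurability of $H\circ\theta$ require approximations of $H$ at exceptional times, with separate arguments for $\beta>0$ and $\beta=0$. None of this is needed here. We retain from \cite{BDW1} the pathwise identities \eqref{YX} and \eqref{infs}, which we reprove, and the idea that $\theta$ survives until any given time with positive conditional probability (Lemma 5.6 there). The introductions of \cite{BDW1,BDW2} describe the height process as adapted to $Y$, while Theorem 2.6 of \cite{BDW1} is stated for the pair $(Y,A)$ recalled below. We prove the stronger form.

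\smallskip
\noi$\bullet$ \textit{Other height processes.}
Abraham, Delmas \& Voisin \cite{ADV} use a time change to prune a L\'evy tree at Poissonian marks. Conchon-Kerjan \& Goldschmidt \cite{CKG} obtain the height process of the stable graph by a change of measure from a L\'evy process. That method is not available here in general: if the $c_j$ are distinct and $\sum c_j^2=\infty$, then $X$ repeats a jump size in every interval, whereas $Y$ never does.

\smallskip
\noi$\bullet$ \textit{Martingale methods.}
Step 1 is a special case of optional sampling along an increasing path in a two-parameter filtration; see Kurtz \cite{Ku80} and Walsh \cite{Wa81}. We include the few lines that this case needs. The martingale in Section \ref{secG} is the classical exponential martingale of a counting process \cite{Br81}. Counting surplus edges through their intensity goes back to \cite{Al97}; see Corujo \& Limic \cite{CL23} for breadth-first constructions.

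\medskip
\noi\textbf{Plan of the paper.}
Section \ref{secR} contains the definitions and statements, first for finite graphs and then in the continuum. Section \ref{secG} treats the finite graphs. Section \ref{secC}, which can be read without it, proves the main theorem. Statements of \cite{BDW1} are numbered as in the arXiv version.

\section{Exposition of the main results}\label{secR}

\subsection{Exploration of finite multiplicative graphs}\label{secdis}

Fix weights $w_1,\dots,w_n>0$ with sum $\sigma$. Let $E_1,\dots,E_n$ be independent exponential variables with rates $w_j/\sigma$. Client $j$ reaches a single server at time $E_j$ and needs $w_j$ units of service. The server always works on the latest arrival among the clients present. Let $V_t$ be the client in service at time $t$, with $V_t=0$ if there is none; we take $V$ right-continuous. The amount of work in the queue at time $t$ is
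\[
Q_t=Y^\bw_t-\inf_{[0,t]}Y^\bw,\qquad\text{where}\quad Y^\bw_t=-t+\sum_{j\le n}w_j\un_{\{E_j\le t\}} .
\]
Let $\mathcal P$ be a Poisson measure on $(0,\infty)^2$ with intensity $\sigma^{-1}dt\,dy$, independent of the $E_j$. We create links in two ways.
\begin{itemize}
\item[--] At time $E_j$, client $j$ is linked to $V_{E_j-}$, unless the server was idle.
\item[--] At the time $t$ of an atom $(t,y)$ of $\mathcal P$ with $y<Q_t$, client $V_t$ is linked to $V_s$, where $s=\inf\{s'\le t:\inf_{[s',t]}Q>y\}$.
\end{itemize}
Let $\mathcal G_\bw$ be the simple graph on $\{1,\dots,n\}$ whose edges are the linked pairs of distinct clients.

\begin{thm}[Theorem 2.1 of \cite{BDW1}]\label{thmG}
The pairs $\{i,j\}$ are edges of $\mathcal G_\bw$ independently, with probabilities $1-e^{-w_iw_j/\sigma}$.
\end{thm}
\noi\textbf{Proof.} See Section \ref{secG}.\cqfd

\subsection{The continuous setting}

\noi\textbf{Blue processes.}
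Fix $\alpha\in\mathbb R$, $\beta\ge0$, $\kappa>0$ and $c_1\ge c_2\ge\dots\ge0$ with $\sum c_j^3<\infty$. We assume throughout that
\begin{equation}\label{var}
\beta>0\quad\text{or}\quad\textstyle\sum_jc_j^2=\infty .
\end{equation}
Let $B$ be a standard Brownian motion and let $N_j$ be Poisson processes with rates $\kappa c_j$, all independent. Set
\begin{gather*}
X^\bl_t=-\alpha t+\sqrt\beta B_t+\sum_{j\ge1}c_j\big(N_j(t)-\kappa c_jt\big),\\
A_t=\tfrac12\kappa\beta t^2+\sum_{j\ge1}c_j\big(N_j(t)-1\big)_+,\qquad Y_t=X^\bl_t-A_t .
\end{gather*}
The first series converges in $L^2$. The $j$-th term of the second has mean at most $\frac12\kappa^2t^2c_j^3$, so this series converges a.s., locally uniformly. Thus $A$ is c\`adl\`ag and nondecreasing, and $A_t\to\infty$ by \eqref{var}. The process $X^\bl$ is a L\'evy process with no negative jumps and, by \eqref{var}, with infinite variation. It satisfies $\bE[e^{-\lambda X^\bl_t}]=e^{t\psi(\lambda)}$ for $\lambda\ge0$, where
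\[
\psi(\lambda)=\alpha\lambda+\tfrac12\beta\lambda^2+\sum_{j\ge1}\kappa c_j\big(e^{-\lambda c_j}-1+\lambda c_j\big).
\]

\medskip
\noi\textbf{Red and mixed processes.}
Let $X^\rd$ be a copy of $X^\bl$, independent of $B$ and the $N_j$. With $\inf\emptyset=\infty$, define
\[
\gamma_x=\inf\{v\ge0:X^\rd_v<-x\},\qquad\theta_t=t+\gamma(A_t),\qquad T^*=\sup\{t:\theta_t<\infty\}.
\]
The time $T^*$ is finite in the supercritical case $\alpha<0$. The two clocks and the mixed process are
\[
\Lambda^\bl_u=\inf\{t\ge0:\theta_t>u\},\qquad\Lambda^\rd_u=u-\Lambda^\bl_u,\qquad X_u=X^\bl(\Lambda^\bl_u)+X^\rd(\Lambda^\rd_u).
\]

\begin{thm}[Theorem 2.5 of \cite{BDW1}]\label{thmX}
Almost surely, $\Lambda^\rd$ is continuous, nondecreasing and tends to $\infty$. The process $X$ is a L\'evy process with the same law as $X^\bl$, and
\begin{equation}\label{YX}
\text{a.s., for all }t<T^*,\qquad Y_t=X(\theta_t).
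\end{equation}
\end{thm}
\noi\textbf{Proof.} See Section \ref{secX}.\cqfd

\medskip
\noi\textbf{The height process.}
Now assume Grey's condition
\begin{equation}\label{Grey}
\int^\infty\frac{d\lambda}{\psi(\lambda)}<\infty .
\end{equation}
It implies \eqref{var}, since otherwise $\psi(\lambda)=O(\lambda)$. Let $H$ be the height process of $X$, that is, the continuous process such that $L^\epp_u(X)\to H_u$ in probability for every $u$ (see Section \ref{secF}). Let $\mu$ be the probability measure $e^{-t}dt\otimes\bP$ on $[0,\infty)\times\Omega$. The main theorem is the following.

\begin{thm}[Theorem 2.6 of \cite{BDW1}, strengthened]\label{thmH}
Assume \eqref{Grey}. There is a continuous process $(\cH_t)_{t\ge0}$ such that each $\cH_t$ is a.s.\ equal to a measurable functional of $Y_{\cdot\wedge t}$, and
\[
\text{a.s., for all }t<T^*,\qquad\cH_t=H(\theta_t).
\]
Moreover, $L^\epp(Y)\to\cH$ in $\mu$-measure as $\epp\to0$.
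\end{thm}
\noi\textbf{Proof.} See Sections \ref{secred} and \ref{secH}.\cqfd

\medskip
The statement in \cite{BDW1} allows $\cH_t$ to depend on $A_{\cdot\wedge t}$ as well, and does not include the last assertion.

\section{Proof of Theorem \ref{thmG}}\label{secG}

Let $\rho_i(t)=w_i-\int_0^t\un_{\{V_s=i\}}ds$ be the service that client $i$ has yet to receive. It equals $w_i$ before $i$ arrives and $0$ after $i$ leaves.

Suppose that the clients present at time $t$ are $i_1,\dots,i_k$, in order of arrival, and put $\ell_m=\rho_{i_1}(t)+\dots+\rho_{i_m}(t)$, with $\ell_0=0$. Then $Q_t=\ell_k$. The clients present just before $E_{i_m}$ were $i_1,\dots,i_{m-1}$, and they have not been served since. Hence $Q(E_{i_m}-)=\ell_{m-1}$ and $Q\ge\ell_m$ on $[E_{i_m},t]$. So an atom $(t,y)$ with $\ell_{m-1}<y<\ell_m$ links $V_t$ to $i_m$. This interval has length $\rho_{i_m}(t)$.

We work in the filtration generated by the arrivals and the atoms of $\mathcal P$ up to the current time. While $i$ is in service, links between $i$ and another client $j$ appear at rate $\rho_j(t)/\sigma$. Indeed, if $j$ has not arrived, this is its arrival rate. If $j$ is waiting, it is the rate just computed. If $j$ has left, the rate is zero. No link between $i$ and $j$ appears while neither is in service. So the process that counts these links has compensator
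\begin{equation}\label{prod}
\frac1\sigma\int_0^t\big(\un_{\{V_s=i\}}\rho_j(s)+\un_{\{V_s=j\}}\rho_i(s)\big)ds=\frac{w_iw_j-\rho_i(t)\rho_j(t)}{\sigma}.
\end{equation}
Its final value $w_iw_j/\sigma$ is deterministic.

Fix a set $S$ of pairs. Let $K$ count the links created within these pairs, and let $C$ be the sum of \eqref{prod} over $S$. The jumps of $K$ are a.s.\ of size one, so
\[
Z_t:=\un_{\{K_t=0\}}e^{C_t}=1-\int_{(0,t]}Z_{s-}\,d(K_s-C_s)
\]
is a bounded martingale. The equality $\bE[Z_\infty]=1$ reads
\[
\bP(\text{no pair of $S$ is an edge})=\prod_{\{i,j\}\in S}e^{-w_iw_j/\sigma}.
\]
By inclusion--exclusion, these probabilities determine the law of $\mathcal G_\bw$.\cqfd

\section{Properties of the continuous processes}\label{secC}

\subsection{Three facts on L\'evy processes}\label{secF}

Write $I^\rd_v=\inf_{[0,v]}X^\rd$, and let $a$ be the positive solution of $\psi(a)=1$. Besides optional stopping, we use the following classical facts.
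\begin{itemize}
\item[(F1)] For $x\ge0$, $\bE[e^{-\gamma_x}]=e^{-ax}$, with $e^{-\infty}=0$ \cite[Theorem VII.1]{Be96}.
\item[(F2)] For $v>0$, $\bP(X^\rd_v=I^\rd_v)=0$. Indeed, $X^\rd_v-I^\rd_v$ has the law of $\sup_{[0,v]}X^\rd$, which is a.s.\ positive when the variation is infinite \cite[Proposition VI.3 and Corollary VII.5]{Be96}.
\item[(F3)] Under \eqref{Grey}, if $X$ is a L\'evy process with exponent $\psi$, there is a continuous process $H$ such that $L^\epp_u(X)\to H_u$ in probability for each $u\ge0$. See \cite{LGLJ98} and \cite[Lemma 1.1.3, Section 1.2 and Theorem 1.4.3]{DuLG02}.
\end{itemize}
The references for (F3) assume $\alpha\ge0$. If $\alpha<0$, let $\varrho$ be the positive root of $\psi$. On each bounded interval, the law of $X$ is equivalent, by the Esscher transform, to that of the subcritical process with exponent $\psi(\varrho+\cdot)$. This exponent also satisfies \eqref{Grey}, so (F3) carries over. Fact (F3) is the definition of $H$ used in \cite{BDW1}.

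\subsection{The two clocks. Proof of Theorem \ref{thmX}}\label{secX}

The map $\theta:[0,\infty)\to[0,\infty]$ is right-continuous, because $A$ and $\gamma$ are right-continuous and nondecreasing. In particular $\theta_t<\infty$ if and only if $t<T^*$. We also have $\theta_{t+h}\ge\theta_t+h$ for $h\ge0$, and $\theta_0=0$ a.s.\ by (F1). It follows that
\begin{equation}\label{inv}
\Lambda^\bl_u\le t\iff u\le\theta_t .
\end{equation}
Taking $t=\Lambda^\bl_u$ gives $u+h\le\theta_{t+h}$, that is, $\Lambda^\bl_{u+h}\le\Lambda^\bl_u+h$. Thus both clocks start at $0$ and are nondecreasing and $1$-Lipschitz, and $X$ is c\`adl\`ag.

For $t<T^*$, \eqref{inv} gives $\Lambda^\bl(\theta_t)=t$, and so $\Lambda^\rd(\theta_t)=\gamma(A_t)$. As $X^\rd$ has no negative jumps, $X(\theta_t)=X^\bl_t-A_t$, which is \eqref{YX}. If $T^*=\infty$, then $\Lambda^\rd(\theta_t)=\gamma(A_t)\to\infty$. Otherwise $\Lambda^\rd_u\ge u-T^*$. In both cases $\Lambda^\rd$ tends to $\infty$.

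It remains to find the law of $X$. Let $\ccB_t$ be generated by $(B,(N_j))$ up to time $t$ and by the \emph{whole} path $X^\rd$. Let $\ccR_v$ be generated by $X^\rd$ up to time $v$ and by the \emph{whole} of $(B,(N_j))$. We take the usual augmentations of both filtrations. By \eqref{inv}, for $t\ge0$ and $0\le v\le u$,
\[
\{\Lambda^\bl_u\le t\}=\{u\le\theta_t\}\in\ccB_t,\qquad
\{\Lambda^\rd_u<v\}=\{\theta_{u-v}<u\}=\{\gamma(A_{u-v})<v\}\in\ccR_v .
\]
So $\Lambda^\bl_u$ is a $\ccB$-stopping time and $\Lambda^\rd_u$ is an $\ccR$-stopping time, both bounded by $u$. Define a filtration by
\[
\ccG_u=\ccB_{\Lambda^\bl_u}\cap\ccR_{\Lambda^\rd_u}.
\]
Since the clocks add up to $u$, both are $\ccG_u$-measurable. Hence so are $X^\bl(\Lambda^\bl_u)$, $A(\Lambda^\bl_u)$ and $X^\rd(\Lambda^\rd_u)$. Indeed, each of these is measurable for one of the two $\sigma$-fields by adaptedness, and for the other because that one contains the whole path.

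The next lemma completes the proof of Theorem \ref{thmX}.

\begin{lem}\label{lemLevy}
For every $u\ge0$, the process $X_{u+\cdot}-X_u$ is independent of $\ccG_u$ and has the law of $X^\bl$.
\end{lem}
\noi\textbf{Proof.}
Fix $\lambda\ge0$. The process $M^\bl_t=\exp(-\lambda X^\bl_t-t\psi(\lambda))$ is a positive $\ccB$-martingale. Its red analogue $M^\rd$ is a positive $\ccR$-martingale. Let $u\le T$. By independence, $M^\bl_TM^\rd_T$ is integrable. Optional stopping, first in red and then in blue, gives
\begin{align*}
\bE\big[M^\bl_TM^\rd_T\,\big|\,\ccR_{\Lambda^\rd_u}\big]&=M^\bl_T\,M^\rd(\Lambda^\rd_u),\\
\bE\big[M^\bl_T\,M^\rd(\Lambda^\rd_u)\,\big|\,\ccB_{\Lambda^\bl_u}\big]&=M^\bl(\Lambda^\bl_u)\,M^\rd(\Lambda^\rd_u)=e^{-\lambda X_u-u\psi(\lambda)} .
\end{align*}
The last variable is $\ccG_u$-measurable, and $\ccG_u$ is contained in both conditioning $\sigma$-fields. So this variable equals $\bE[M^\bl_TM^\rd_T\,|\,\ccG_u]$, and it is a $\ccG$-martingale in $u\in[0,T]$. As $T$ is arbitrary,
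\[
\bE\big[e^{-\lambda(X_{u+v}-X_u)}\,\big|\,\ccG_u\big]=e^{v\psi(\lambda)}\qquad\text{for all }u,v,\lambda\ge0 .
\]
By uniqueness of Laplace transforms, $X_{u+v}-X_u$ is independent of $\ccG_u$ and has the law of $X^\bl_v$. Since $X$ is c\`adl\`ag and $\ccG$-adapted, the lemma follows.\cqfd

\begin{rem}
Assumption \eqref{var} was used here only for (F1) and for $A_t\to\infty$. Both also hold when $X^\bl$ is the compound Poisson process with drift $-1$ attached to finitely many weights. So the same proof gives the discrete embedding, Proposition 2.2 of \cite{BDW1}.
\end{rem}

\subsection{Red times do not contribute to the height}\label{secred}

From now on we assume \eqref{Grey}.

\begin{prop}\label{propred}
Every positive sequence tending to $0$ has a subsequence $(\epp_k)$ such that
\begin{equation}\label{ae}
\text{a.s., for Lebesgue-a.e.\ }t<T^*,\qquad L^{\epp_k}_t(Y)\longrightarrow H(\theta_t).
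\end{equation}
\end{prop}
\noi\textbf{Proof.}
We measure how far $X$ lies above the blue path by the $\ccG$-adapted process
\[
D_v=X_v-Y(\Lambda^\bl_v)=X^\rd(\Lambda^\rd_v)+A(\Lambda^\bl_v).
\]
By \eqref{inv}, $v\le\theta(\Lambda^\bl_v)$, which means that $\Lambda^\rd_v\le\gamma(A(\Lambda^\bl_v))$. Hence $I^\rd(\Lambda^\rd_v)\ge-A(\Lambda^\bl_v)$, and so $D_v\ge(X^\rd-I^\rd)(\Lambda^\rd_v)$. By (F2) and Fubini's theorem, a.s.\ $X^\rd>I^\rd$ Lebesgue-a.e. Since $\Lambda^\rd$ maps the measure $d\Lambda^\rd$ to Lebesgue measure, we obtain that a.s.
\begin{equation}\label{Dpos}
D\ge0\ \text{ everywhere},\qquad D>0\quad d\Lambda^\rd\text{-almost everywhere}.
\end{equation}
The first inequality says that $X\ge Y\circ\Lambda^\bl$. Together with \eqref{YX}, it yields
\begin{equation}\label{infs}
\inf_{[\theta_s,\theta_t]}X=\inf_{[s,t]}Y\qquad\text{for all }s\le t<T^* .
\end{equation}

Fix $t<T^*$. In the integral that defines $L^\epp_{\theta_t}(X)$, write $dv=d\Lambda^\bl_v+d\Lambda^\rd_v$. By \eqref{inv}, $d\Lambda^\bl$ is the image under $\theta$ of Lebesgue measure on $[0,T^*)$. So, by \eqref{YX} and \eqref{infs}, the blue part of the integral is exactly $L^\epp_t(Y)$.

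For the red part, let $v\le\theta_t$. The time $\theta(\Lambda^\bl_v)$ lies in $[v,\theta_t]$, and $X$ takes the value $Y(\Lambda^\bl_v)$ there. Thus $X_v-\inf_{[v,\theta_t]}X\ge D_v$. Using \eqref{Dpos} and $d\Lambda^\rd_v\le dv$, we get
\begin{equation}\label{sand}
0\le L^\epp_{\theta_t}(X)-L^\epp_t(Y)\le R^\epp_{\theta_t},\qquad\text{where}\quad
R^\epp_u=\frac1\epp\int_0^u\un_{\{0<D_v\le\epp\}}\un_{\{X_v-\inf_{[v,u]}X\le\epp\}}\,dv .
\end{equation}

For fixed $v\le u$, Lemma \ref{lemLevy} shows that the two indicators are independent, and that the second has mean $\bP(I^\rd_{u-v}\ge-\epp)=\bP(\gamma_\epp\ge u-v)$. By (F1),
\[
\int_0^\infty e^{-z}\,\bP(\gamma_\epp\ge z)\,dz=1-\bE[e^{-\gamma_\epp}]=1-e^{-a\epp}\le a\epp .
\]
Therefore, by Fubini's theorem and then dominated convergence,
\[
\int R^\epp\,d\mu\;\le\;a\int_0^\infty e^{-v}\,\bP(0<D_v\le\epp)\,dv\;\xrightarrow[\epp\to0]{}\;0 .
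\]

By (F3), we also have $L^\epp(X)\to H$ in $\mu$-measure. So there is a subsequence along which, a.s., $R^{\epp_k}_u\to0$ and $L^{\epp_k}_u(X)\to H_u$ for all $u$ outside a Lebesgue-null set. The preimage of this set under $\theta$ is also null, because $d\Lambda^\bl_u\le du$. Now \eqref{sand} gives \eqref{ae}.\cqfd

\subsection{Proof of Theorem \ref{thmH}}\label{secH}

We first separate $Y$ from the remaining randomness. Discard the indices with $c_j=0$. Let $E_j$ be the first jump time of $N_j$, and let $N'_j=N_j(E_j+\cdot)-1$. The $N'_j$ are independent Poisson processes, and the two families
\[
\xi=\big(B,(E_j)\big)\qquad\text{and}\qquad\eta=\big((N'_j),X^\rd\big)
\]
are independent. All our processes are a.s.\ functions of $(\xi,\eta)$, so we may work on the product space. Write $\bP_\xi$ for integration over $\eta$ with $\xi$ fixed. Since $N_j(t)-(N_j(t)-1)_+=\un_{\{E_j\le t\}}$, the process $Y$ is a function of $\xi$ alone. On the other hand,
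\begin{equation}\label{Axi}
A_t=\tfrac12\kappa\beta t^2+\sum_jc_j\,N'_j\big((t-E_j)_+\big).
\end{equation}

\begin{lem}\label{lemfix}
For almost every $\xi$, the following holds for every $t\ge0$:
\[
\bP_\xi\big(t<T^*\text{ and $\theta$ is continuous at }t\big)>0 .
\]
\end{lem}
\noi\textbf{Proof.}
For almost every $\xi$, the series \eqref{Axi} converges locally uniformly $\bP_\xi$-a.s. Fix such a $\xi$. At any given time, $\bP_\xi$-a.s.\ no term of the series jumps, so $A$ is continuous there. Under $\bP_\xi$, the processes $A$ and $X^\rd$ are independent. Hence (F1) gives
\[
\bE_\xi[e^{-\theta_t}]=e^{-t}\,\bE_\xi[e^{-aA_t}],
\]
which is a positive and continuous function of $t$. Positivity gives $\bP_\xi(t<T^*)>0$. As $\theta$ is monotone, continuity gives $\theta_{t-}=\theta_t$, $\bP_\xi$-a.s., where $\theta_{0-}=0$.\cqfd

\medskip
Take a sequence $(\epp_k)$ satisfying \eqref{ae}, and define, with values in $[0,\infty]$,
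\[
h_t=\liminf_{k\to\infty}L^{\epp_k}_t(Y),\qquad
\cH_t=\liminf_{n\to\infty}\;n\int_{(t-1/n)_+}^th_s\,ds .
\]
Then $\cH_t$ is a measurable functional of $Y_{\cdot\wedge t}$. By \eqref{ae} and the continuity of $H$, there is an event $\Omega_0$ of probability one on which $H$ is continuous and
\begin{equation}\label{left}
\cH_s=H(\theta_{s-})\qquad\text{for all }s<T^* .
\end{equation}

We now prove that $\cH$ is continuous on $[0,\infty)$. Fix $\xi$ such that $\bP_\xi(\Omega_0)=1$ and the conclusion of Lemma \ref{lemfix} holds. Almost every $\xi$ has both properties. The function $\cH$ is now fixed, since it does not depend on $\eta$. Let $t\ge0$ be arbitrary. By the lemma, we can choose $\eta$ such that $(\xi,\eta)\in\Omega_0$, $t<T^*$, and $\theta$ is continuous at $t$. For this choice, \eqref{left} holds in a neighbourhood of $t$, and its right-hand side is finite and continuous at $t$. So $\cH$ is finite and continuous at $t$. Thus $\cH$ is a.s.\ a continuous real function on $[0,\infty)$; we set it to $0$ on the exceptional null event.

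Letting $s\downarrow t$ in \eqref{left}, we obtain that a.s.\ $\cH_t=H(\theta_t)$ for all $t<T^*$.

Finally, take any sequence for which \eqref{ae} holds. The set of $(t,\omega)$ at which $L^{\epp_k}_t(Y)$ fails to converge to $\cH_t$ depends only on $(t,\xi)$, and its intersection with $\{t<T^*\}$ is $\mu$-null. Since $\bP_\xi(t<T^*)>0$, the set itself is $\mu$-null. By Proposition \ref{propred}, every sequence tending to $0$ therefore has a subsequence along which $L^\epp(Y)\to\cH$ $\mu$-almost everywhere. This is convergence in $\mu$-measure.\cqfd

\end{document}
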